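\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\title[A duality-free proof of Dyakonov's theorem]
{A short, duality-free proof of Dyakonov's\\
integrability theorem for pseudocontinuable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be inner and let $f=gh\in K^1_\theta$, where $g\in H^p$,
$h\in H^\infty$, and the anti-analytic part of $h\ov\theta$ is
Lipschitz--Zygmund of order $\alpha$. Dyakonov proved that $f\in H^r$
when $1/r=1/p-\alpha\in(0,1)$. His proof rests on the
Duren--Romberg--Shields description of the dual of $H^q$, $q<1$.
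We give a direct proof of the full theorem. An explicit series produces
a function $\Phi$ with $f\ov\theta=P_-\Phi$ and $|\Phi|^r\le C|g|^p$
pointwise, and M.~Riesz's theorem finishes the argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be normalized arc length on the boundary $\T$ of the unit disk
$\D$. Let $P_+$ and $P_-$ be the projections onto the nonnegative and the
negative frequencies. For an inner function $\theta$, put
$K^1_\theta=H^1\cap\theta\,\ov{zH^1}$. For $\alpha>0$ and $\psi$ analytic
in $\D$, put $k=\lfloor\alpha\rfloor+1$ and
\[
 \|\psi\|_{A^\alpha}=\sum_{l=0}^{k-1}|\psi^{(l)}(0)|
 +\sup_{z\in\D}\,(1-|z|)^{k-\alpha}|\psi^{(k)}(z)|.
\]
If $\psi\in zH^2$, then $\ov\psi$ lies in the Lipschitz--Zygmund class
$\Lambda^\alpha$ exactly when this quantity is finite. As in \cite{Dy},
we set $\|\ov\psi\|_{\Lambda^\alpha}=\|\psi\|_{A^\alpha}$.
Constants $C$ depend only on $\alpha$ and $p$.

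The main theorem of \cite{Dy} is the following.

\begin{theorem}[{Dyakonov \cite[Theorem 1.1]{Dy}}]\label{main}
Let $\alpha,p>0$ satisfy $\alpha<1/p<\alpha+1$, and let
$r=p/(1-\alpha p)$. Let $\theta$ be inner and $f\in K^1_\theta$. Suppose
that $f=gh$, where $g\in H^p$, $h\in H^\infty$ and
$P_-(h\ov\theta)\in\Lambda^\alpha$. Then $f\in H^r$ and
\[
 \|f\|_r\le C\,\|g\|_p\,\|P_-(h\ov\theta)\|_{\Lambda^\alpha}.
\]
\end{theorem}

\subsection*{Known proofs}
Dyakonov pairs $f$ with bounded functions in $K^1_\theta$. He uses the
duality between the model spaces $K^r_\theta$ and $K^{r'}_\theta$, the
density of $K^\infty_\theta$ in $K^{r'}_\theta$, and Abel limits for
pairings that need not converge absolutely when $p<1$. The gain in
integrability comes from the theorem $(H^q)^*=A^\alpha$,
$q=1/(1+\alpha)$, of Duren, Romberg and Shields \cite{DRS}. That theorem
rests in turn on the Hardy--Littlewood inequality \cite{HL}
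\begin{equation}\label{HL}
 \int_\D|G(z)|\,(1-|z|)^{1/q-2}\,dA(z)\le C\|G\|_q,\qquad G\in H^q.
\end{equation}

Theorem~\ref{main} can also be read as an estimate for a Hankel operator
between Hardy spaces. Such operators were studied by Janson, Peetre and
Semmes \cite{JPS}, and Tolokonnikov \cite{To} described their symbols for
all finite exponents. Recent treatments still proceed by factorization
and duality; see \cite[Proposition 3.1]{MS} and \cite{TF}. In the subrange
$p>1$ one can instead dominate the Hankel operator by a fractional integral
and quote the Hardy--Littlewood--Sobolev theorem. Each of these routes
imports the critical exponent from an embedding theorem or its dual form.

\subsection*{What is new}
We prove Theorem~\ref{main} in its whole range with no embedding theorem,
duality, maximal function or interpolation. We correct the symbol
$h\ov\theta$ by a bounded analytic function so that it becomes small
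wherever $g$ is large. The corrected symbol is the explicit series
\eqref{Psi}, and the critical exponent comes from a geometric sum.
Its mere existence could be deduced from \cite{DRS} and the Hahn--Banach
theorem. The contribution here is the construction, which makes both
unnecessary.

Reciprocals of functions with positive real part are familiar as analytic
cut-offs from the work of Bourgain and Kislyakov \cite{Bo,Ki}. Our
additional observation is that, at height $N$, one can delete the first
$N$ Taylor terms of such a function at no cost (Lemma~\ref{cut}). I have
not seen this observation or the resulting proof elsewhere.

\subsection*{What is used}
Besides Fatou's theorem on radial limits, we use two textbook facts
\cite[Theorems 2.11 and 4.1]{Du}.
\begin{itemize}
\item[(S)] (Smirnov) If $G\in H^p$ for some $p>0$ and its boundary function
is in $L^s$, $1\le s\le\infty$, then $G\in H^s$.
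\item[(R)] (M.~Riesz) $P_-$ is bounded on $L^r$ for $1<r<\infty$.
\end{itemize}
The proof in \cite{Dy} also needs (R), for the duality of model spaces.
Smoothness enters only through the following statement. Here and below,
\emph{sums over $N$ run over $N=2,4,8,\dots$}
\begin{itemize}
\item[(J)] If $\varphi\in L^\infty$ and
$L=\|P_-\varphi\|_{\Lambda^\alpha}<\infty$, there are $u_N\in L^\infty$ with
\[
 \|u_N\|_\infty\le CLN^{-\alpha},\qquad z^Nu_N\in H^\infty,\qquad
 \varphi-\sum_Nu_N\in H^\infty .
\]
\end{itemize}
This is a weak form of the classical Jackson--Zygmund approximation theorem
\cite[Chapter III, \S13]{Zy}, which writes $P_-\varphi$ as a sum of
trigonometric polynomials $u_N$ of degree at most $N$ and size
$O(N^{-\alpha})$. For completeness, Section~\ref{secJ} derives (J)
directly from the definition of the norm.

\section{Proof of Theorem~\ref{main}}

\begin{lemma}\label{cut}
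Let $v\ge0$ on $\T$ with $\int v\,dm=1$, and let $N\ge1$ be an integer.
There is $w_N\in1+z^NH^\infty$ such that
$|w_N|\le4\min(1,N/v)$ a.e.\ on $\T$.
\end{lemma}

\begin{proof}
Let $V\ge0$ be the Poisson integral of $v$, and put
\[
 B(z)=\sum_{j\ge N}\widehat v(j)z^j,\qquad w_N=\frac{2N}{2N+B}.
\]
At $z=\rho e^{it}$ we have
$V-2\Re B=\sum_{|j|<N}\widehat v(j)\rho^{|j|}e^{ijt}\le2N$, because
$|\widehat v(j)|\le1$. Hence $\Re(2N+B)\ge N+V/2$ in $\D$. So $w_N$ is
analytic and $|w_N|\le4N/(2N+V)\le2$. Taking radial limits gives the stated
bound. Finally, $1-w_N=B/(2N+B)$ vanishes to order at least $N$ at $0$.
\end{proof}

\begin{proposition}\label{symbol}
Let $\alpha>0$, $\varphi\in L^\infty$ and
$L=\|P_-\varphi\|_{\Lambda^\alpha}<\infty$. For every $v\ge0$ with
$\int v\,dm=1$ there is $\Psi\in L^\infty$ such that
\[
 \varphi-\Psi\in H^\infty
 \qquad\text{and}\qquad
 v^\alpha|\Psi|\le CL\quad\text{a.e.\ on }\T .
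\]
\end{proposition}

\begin{proof}
Take $u_N$ from (J) and $w_N$ from Lemma~\ref{cut}. With
$k=\lfloor\alpha\rfloor+1$, set
\begin{equation}\label{Psi}
 \Psi=\sum_N w_N^k\,u_N .
\end{equation}
The series converges in $L^\infty$. Since $1-w_N^k\in z^NH^\infty$, each
$(1-w_N^k)u_N$ lies in $H^\infty$. Summing gives
$\sum_Nu_N-\Psi\in H^\infty$, and so $\varphi-\Psi\in H^\infty$.
Since $k>\alpha>0$, at almost every point where $v>0$ we have
\begin{equation}\label{geo}
 |\Psi|\le CL\Bigl(v^{-k}\sum_{N\le v}N^{k-\alpha}
 +\sum_{N>v}N^{-\alpha}\Bigr)\le CL\,v^{-\alpha},
\end{equation}
both sums being geometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $g=0$ is trivial, so rescale $f$ and $g$ to make $\|g\|_p=1$.
Apply Proposition~\ref{symbol} with $\varphi=h\ov\theta$ and $v=|g|^p$, and
put $\Phi=g\Psi$. Then
\[
 |\Phi|\le CL\,|g|^{1-\alpha p}=CL\,|g|^{p/r},
 \qquad\text{so}\qquad \|\Phi\|_r\le CL .
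\]
Note that $1<r<\infty$. The function $f\ov\theta-\Phi=g(\varphi-\Psi)$
belongs to $H^p$ and is integrable on $\T$, so it lies in $H^1$ by (S).
Thus $f\ov\theta$ and $\Phi$ have the same Fourier coefficients of negative
index. All other coefficients of $f\ov\theta$ vanish, because
$f\in K^1_\theta$. Therefore
\begin{equation}\label{rep}
 f\ov\theta=P_-\Phi .
\end{equation}
By (R), $\|f\|_r=\|P_-\Phi\|_r\le CL$, and $f\in H^r$ by (S).
\end{proof}

\section{A direct proof of (J)}\label{secJ}

Write $\psi=\ov{P_-\varphi}=\sum_{j\ge1}a_jz^j$, and let
$b=(z\frac d{dz})^k\psi=\sum_{j\ge1}j^ka_jz^j$. This is a fixed linear
combination of the functions $z^l\psi^{(l)}$, $1\le l\le k$. Integrating
along radii gives $|\psi^{(l)}(z)|\le L(1-|z|)^{\alpha-k}$ for these $l$.
As $0<k-\alpha\le1$, the functions $b_y(\zeta)=b(e^{-y}\zeta)$, $y>0$,
satisfy
\[
 \|b_y\|_\infty\le CL\,e^{-y}(1-e^{-y})^{\alpha-k}
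 \le CL\,(e^y-1)^{\alpha-k}\le CL\,y^{\alpha-k}.
\]
For an integer $N\ge1$, the kernel
$Q_{N,y}(\zeta)=\sum_{j\in\Z}e^{-|j-N|y}\zeta^j$ is $\zeta^N$ times a
Poisson kernel, so its $L^1$ norm is $1$. Define
\[
 E_N=\frac{2^k}{(k-1)!}\int_0^\infty y^{k-1}e^{-Ny}\,(Q_{N,y}*b_y)\,dy .
\]
Then
$\|E_N\|_\infty\le CL\int_0^\infty y^{\alpha-1}e^{-Ny}\,dy\le CLN^{-\alpha}$,
and for $j\ge N$,
\[
 \widehat{E_N}(j)=\frac{(2j)^ka_j}{(k-1)!}
 \int_0^\infty y^{k-1}e^{-2jy}\,dy=a_j .
\]
Put $u_N=\ov{E_{N/2}-E_N}$ for $N=2,4,8,\dots$. Then
$\|u_N\|_\infty\le CLN^{-\alpha}$, and $\widehat{u_N}(-j)=0$ for $j\ge N$.
The sum $\sum_Nu_N=\ov{E_1}$ has the same coefficients of negative index as
$\varphi$. This proves (J).\qed

\section{Two by-products}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection*{The Duren--Romberg--Shields estimate}
The estimate quoted in \cite{Dy} becomes a consequence of the construction.
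Let $\varphi$ and $L$ be as in Proposition~\ref{symbol}, let
$q=1/(1+\alpha)$, and let $G\in zH^\infty$ with $\|G\|_q=1$. Take
$v=|G|^q$. Since $1-\alpha q=q$,
\[
 \Bigl|\int G\varphi\,dm\Bigr|=\Bigl|\int G\Psi\,dm\Bigr|
 \le CL\int|G|^{1-\alpha q}\,dm=CL .
\]

\subsection*{The range $\alpha\ge1/p$}
The same function $\Phi$ proves the smoothness counterpart of
Theorem~\ref{main}. Here $\mathrm{BMOA}=P_+L^\infty$ carries the norm
$\|\cdot\|_*$ of $(H^1)^*$.

\begin{theorem}[{Dyakonov \cite[Theorem 1.6]{Dy}}]
Let $\alpha,p>0$ and $\beta=\alpha-1/p\ge0$. Let $\theta,f,g,h$ be as in
Theorem~\ref{main}, and put $\widetilde f=\ov z\ov f\theta$ and
$L=\|P_-(h\ov\theta)\|_{\Lambda^\alpha}$. If $\beta=0$, then
$\|\widetilde f\|_*\le CL\|g\|_p$. If $\beta>0$, then
$\|\widetilde f\|_{A^\beta}\le CL\|g\|_p$.
\end{theorem}

\begin{proof}
Again let $\|g\|_p=1$, $v=|g|^p$ and $\Phi=g\Psi=\sum_NG_N$, where
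$G_N=gw_N^ku_N$. Since $k>1/p$, Lemma~\ref{cut} gives
$|gw_N^k|\le CN^{1/p}$, so $\|G_N\|_\infty\le CLN^{-\beta}$. We have
$\|\Phi\|_\infty\le CL$, by summation if $\beta>0$ and by
Proposition~\ref{symbol} if $\beta=0$. Hence \eqref{rep} holds as before,
that is, $\widetilde f=P_+(\ov{z\Phi})$. This settles the case $\beta=0$.
It also bounds every Taylor coefficient of $\widetilde f$ by $CL$.

Let $\beta>0$, $l=\lfloor\beta\rfloor+1$ and $x=1/(1-|z|)$. We have
$\widetilde f=\sum_NF_N$ in $H^2$, where $F_N=P_+(\ov{zG_N})$.
Differentiating the Cauchy integral gives
\[
 |F_N^{(l)}(z)|\le l!\,\|G_N\|_\infty
 \int\frac{dm(\zeta)}{|1-\ov\zeta z|^{l+1}}\le CLN^{-\beta}x^l .
\]
By (S), $z^NG_N\in H^\infty$, so $F_N$ is a polynomial of degree less than
$N$. Apply the maximum principle to $z^{-N}F_N^{(l)}$ in $|z|\ge1-1/N$.
Since $(1-1/N)^{-N}\le4$, the last bound with $x=N$ gives
$|F_N^{(l)}|\le CLN^{l-\beta}$ on $\T$, and hence in $\D$. As in
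\eqref{geo},
\[
 |\widetilde f^{(l)}(z)|\le CL\Bigl(\sum_{N\le x}N^{l-\beta}
 +x^l\sum_{N>x}N^{-\beta}\Bigr)\le CL\,(1-|z|)^{\beta-l}.\qedhere
\]
\end{proof}

We do not treat the variants under the stronger hypothesis that
$h\theta^n\in\Lambda^\alpha$ for all $n\in\Z$
\cite[Theorems 1.4 and 1.8]{Dy}, or the examples in \cite{Dy} showing that
the exponents are sharp.

\end{document}
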